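# Hochschild homology of real reductive groups, the Mackey analogy, and Brylinski's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute, in all degrees, the Hochschild and cyclic homology of the algebra of $K$-finite test functions on a real reductive group $G$. We do the same for the Cartan motion group $G_0$, and the answers are isomorphic. It follows that higher orbital integrals detect every Hochschild class. We also settle Brylinski's conjecture on crossed products by compact Lie groups: it holds for every Cartan motion group, but fails for $SU(2)$ acting on $\mathbb H^2$.

## 1. Introduction

### 1.1 Previous results

The Mackey analogy compares $G$ with $G_0=K\ltimes\mathfrak p$. It is established for representations and for $K$-theory by Higson [Hi] and Afgoustidis [Af]. Song and Tang [ST2] began its study in cyclic theory. With Román [RST], they showed that the higher orbital integrals of [ST1] at regular elliptic elements converge to cyclic cocycles on $G_0$.

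The known comparisons of entire homology groups concern *periodic* cyclic homology. Nistor [Ni1] compared $G$ with $K$ after localization; see also [PC]. Gaudillot-Estrada [GE] recently proved that the Hecke algebras of $G$ and $G_0$, truncated by $K$-types, have the same periodic cyclic homology. His method uses spectrum-preserving morphisms, which need not preserve Hochschild homology.

For Hochschild homology in degree $0$, the image of the trace map is given by the trace Paley–Wiener theorem of Clozel and Delorme [CD]. Computations in all degrees are known for $p$-adic groups [BB, Ni2, So]. For complex $G$, the degree $0$ homology of the Hecke algebra of $G_0$ is the invariant ring of a commuting scheme, which Li, Nadler and Yun [LNY] treated by Langlands duality.

For a compact Lie group $K$ acting on a manifold $V$, Brylinski [Br] proposed in 1987 that $HH_*(C^\infty(V)\rtimes K)$ is the space of *basic relative forms*. This is known for finite groups. Pflaum, Posthuma and Tang [PPT1] stated it as a conjecture and proved it for the circle.

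### 1.2 Notation

Let $G$ be an open subgroup of the real points of a connected reductive $\mathbb R$-group. Realize it as a matrix group stable under transposition, so that $K$ consists of orthogonal matrices and $\mathfrak p$ of symmetric ones. For $\Gamma=G$ or $G_0$ we use two convolution algebras:

* $\mathcal D(\Gamma)$, the left and right $K$-finite functions in $C_c^\infty(\Gamma)$. Its space of Hochschild $n$-chains is the completed tensor power $\mathcal D(\Gamma^{n+1})$.
* $\mathcal H(\Gamma)$, the Hecke algebra of $K$-finite distributions supported on $K$.

Fix a maximal abelian subspace $\mathfrak a\subset\mathfrak p$, with Weyl group $W$. Let $L$ run through the finitely many centralizers in $G$ of subsets of $\mathfrak a$. Put $K_L=K\cap L$, and let $\mathfrak a_L\subset\mathfrak a$ be the subspace centralized by $L$. Using the trace form, regard $X_L=\mathfrak a_{L,\mathbb C}^*$ as a subspace of $X=\mathfrak p^*_{\mathbb C}$.

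Let $R(K_L)$ be the complex span of the irreducible characters of $K_L$, and let $\Omega^n(X_L)$ denote polynomial $n$-forms. Put
$$\mathcal F^n=\bigoplus_L R(K_L)\otimes\Omega^n(X_L).$$
Let $\mathcal B^n\subset\mathcal F^n$ consist of the $\omega=(\omega_L)$ such that

* **(B1)** $\omega$ is invariant under $N_K(\mathfrak a)$;
* **(B2)** $\omega_L(k)|_{X_{L'}}=\omega_{L'}(k)$ whenever $L\subset L'$ and $k\in K_L$.

Define $\mathcal B^n_{PW}\subset\mathcal F^n_{PW}$ in the same way with Paley–Wiener coefficients, that is, Fourier–Laplace transforms of functions in $C_c^\infty(\mathfrak a_L)$.

A holomorphic family $\pi=(\pi_\nu)$ of representations on a fixed admissible $K$-module has *character forms*
$$\mathrm{ch}_\pi(f_0\otimes\dots\otimes f_n)=\frac1{n!}\operatorname{tr}\big(\pi(f_0)\,d\pi(f_1)\wedge\dots\wedge d\pi(f_n)\big),\tag{1}$$
where $d$ is taken in $\nu$. They vanish on Hochschild boundaries. We use the following families $\pi_j$, with $\nu\in X_L$.

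* For $G_0$: $j=(L,\mu)$ with $\mu\in\widehat{K_L}$, and $\pi_{j,\nu}=\operatorname{Ind}_{K_L\ltimes\mathfrak p}^{G_0}(\mu\otimes e^\nu)$.
* For $G$: $j=(L,\sigma)$, and $\pi_{j,\nu}=\operatorname{Ind}_{P}^G(\sigma\otimes e^\nu)$ in the compact picture. Here $P$ is a chosen parabolic subgroup with Levi factor $L$. The representation $\sigma$ of $L$ is *tempiric*: irreducible and tempered, with real infinitesimal character.

For $\phi\in R(K_L)$ and an admissible $K_L$-module $\tau$, write $\langle\phi,\tau\rangle=\operatorname{tr}\int_{K_L}\phi(k)\tau(k)\,dk$, with normalized Haar measure. By Vogan's theorem [Vo], each tempiric $\sigma$ has a unique lowest $K_L$-type, it has multiplicity one, and this gives a bijection onto $\widehat{K_L}$. By triangularity, $\phi\mapsto(\langle\phi,\sigma\rangle)_\sigma$ identifies $R(K_L)$ with the finitely supported functions of $\sigma$.

So for either group, $\omega\in\mathcal F$ has coordinates $\omega_j=\langle\omega_L,\tau\rangle$, where $j=(L,\tau)$. For a chain $c$, define $\mathrm{ch}(c)$ in $\mathcal F$ or $\mathcal F_{PW}$ by $\mathrm{ch}(c)_j=\mathrm{ch}_{\pi_j}(c)$.

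### 1.3 New results

**Theorem A.** *For every $n$, the character forms give isomorphisms*
$$HH_n(\mathcal D(G))\xrightarrow{\sim}\mathcal B^n_{PW}\xleftarrow{\sim}HH_n(\mathcal D(G_0)),$$
$$HH_n(\mathcal H(G))\xrightarrow{\sim}\mathcal B^n\xleftarrow{\sim}HH_n(\mathcal H(G_0)).$$
*The mixed complexes of these algebras are quasi-isomorphic to $(\mathcal B_{PW},0,d)$ and $(\mathcal B,0,d)$ respectively. In particular $G$ and $G_0$ have the same cyclic and periodic cyclic homology, and*
$$HC_n(\mathcal D(\Gamma))\cong\mathcal B_{PW}^n/d\mathcal B_{PW}^{n-1}\oplus H^{n-2}(\mathcal B_{PW})\oplus H^{n-4}(\mathcal B_{PW})\oplus\cdots.$$

Thus $HH_n$ vanishes above the real rank. For complex $G$, with $T=Z_K(\mathfrak a)$, one has $\mathcal B^n=(R(T)\otimes\Omega^n(\mathfrak a^*_{\mathbb C}))^W$.

**Corollary B.** *A Hochschild cycle of $\mathcal D(G)$ is a boundary if all its higher orbital integrals at regular semisimple elements, defined in §5, vanish.*

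**Theorem C.**

1. *Brylinski's conjecture holds for the action of $K$ on $\mathfrak p$, for every $G$ as above.*
2. *It is false for $K=SU(2)$ acting on $V=\mathbb H^2$. Brylinski's map is not injective in degree $2$, and there is no $C^\infty(V)^K$-linear isomorphism between $HH_2(C^\infty(V)\rtimes K)$ and the basic relative $2$-forms.*

Theorem A and Corollary B concern $K$-finite functions, as does [CD]. We do not treat the full algebra $C_c^\infty(G)$ or the Schwartz algebra. Theorem C has no finiteness restriction.

The main step is to decompose the diagonal bimodule of $\mathcal H(G_0)$, in a Grothendieck group, into bimodules that factor through the families $\pi_j$ (§2). The Mackey deformation then carries the result to $G$ (§3), and flat base change carries it to test functions (§4). The induction in §2 is in the spirit of the dévissage of [BDK], and §4 is an analogue of étale descent [WG]. Tempiric representations play the same role as in [Af].

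Throughout, $e$ and $e'$ denote the idempotents attached to finite sets of $K$-types. Each of our algebras is the union of its corners cut out by such idempotents.

## 2. The motion group

### 2.1 Transfer maps

Let $A,A'$ be unital $\mathbb C$-algebras. A complex $M$ of $A$–$A'$-bimodules that is perfect over $A'$ induces a map $M_*:HH_*(A)\to HH_*(A')$. This construction is additive on exact triangles and takes derived tensor products to composites [Ke].

If $A'$ is a polynomial ring or a field extension of $\mathbb C$, then $HH_n(A')=\Omega^n_{A'/\mathbb C}$. If moreover $M$ is a free $A'$-module, then $M_*$ is the character form (1).

**Lemma 2.1.** *Let $\pi,\pi'$ be polynomial families of finite-dimensional representations of $A$ over an affine space $Y$. If $\operatorname{tr}\pi=\operatorname{tr}\pi'$, then $\mathrm{ch}_\pi=\mathrm{ch}_{\pi'}$ on $HH_*(A)$.*

*Proof.* Over $F=\overline{\mathbb C(Y)}$ the two representations have the same composition factors. Apply additivity and the injectivity of $\Omega^n(Y)\to\Omega^n_{F/\mathbb C}$. ∎

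### 2.2 Dévissage

In the rest of §2, put $\mathcal H=\mathcal H(G_0)$, $A=e\mathcal He$, and $Z=\mathcal O(X)^K=\mathcal O(\mathfrak a_{\mathbb C}^*)^W$.

Nondegenerate $\mathcal H$-modules are the same as $K_{\mathbb C}$-equivariant $\mathcal O(X)$-modules. The finitely generated ones are noetherian, and by the syzygy theorem they have finite resolutions by finitely generated projectives. By invariant theory, $A$ is a finite $Z$-module.

For $j=(L,\mu)$, put $\mathcal O_j=\mathcal O(X_L)$, a finite $Z$-algebra. The family $\pi_j$ is an $\mathcal H$–$\mathcal O_j$-bimodule $E_j$, and $eE_j$ is free of finite rank over $\mathcal O_j$.

Let $F\supset\mathbb C$ be an algebraically closed field. For $x\in X_L(F)$, let $E_j(x)$ be the fibre at $x$, and let $L_x$ be the largest $L'$ with $x\in X_{L'}(F)$. Induction in stages gives
$$E_{L,\mu}(x)\cong\bigoplus_{\mu'\in\widehat{K_{L'}}}[\mu'|_{K_L}:\mu]\;E_{L',\mu'}(x)\qquad(L\subset L',\ x\in X_{L'}(F)).\tag{2}$$

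**Lemma 2.2.** *The simple $\mathcal H\otimes F$-modules are the $E_{L,\mu}(x)$ with $L=L_x$. Two of them are isomorphic exactly when their data are $N_K(\mathfrak a)$-conjugate.*

*Proof.* The support of a simple module contains a closed orbit. By Nakayama's lemma the restriction to that orbit is a nonzero quotient. So the simple modules are the irreducible homogeneous vector bundles on closed orbits.

By [KR], the closed $K_{\mathbb C}$-orbits are those that meet $\mathfrak a^*_{\mathbb C}$, and each meets it in a single $W$-orbit. A point $x\in\mathfrak a^*_{\mathbb C}$ is a normal matrix. Its stabilizer is therefore closed under adjoints, and so it is the complexification of $K_{L_x}$. These statements persist on extending scalars to $F$. ∎

Hence the simple $A\otimes F$-modules are the nonzero modules $eE_{L,\mu}(x)$ with $L=L_x$, with the same isomorphisms.

For a finite $Z$-algebra $R$, let $\mathcal C_R$ be the abelian category of $R$–$\mathcal H$-bimodules that are nondegenerate and finitely generated over $\mathcal H$, and on which the two actions of $Z$ agree.

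**Lemma 2.3.** *The space $K_0(\mathcal C_A)\otimes\mathbb Q$ is spanned by the classes $[eE_j\otimes_{\mathcal O_j}Q]$ with $Q\in\mathcal C_{\mathcal O_j}$.*

*Proof.* Suppose not. Among the objects whose class lies outside the span, choose $M$ with maximal annihilator $\mathfrak q\subset Z$. Then $\mathfrak q$ is prime. Indeed, if $ab\in\mathfrak q$ with $a,b\notin\mathfrak q$, then $aM$ and $M/aM$ both have larger annihilators.

Put $D=Z/\mathfrak q$ and $\kappa=\operatorname{Frac}D$. By maximality, the classes of all $D$-torsion objects lie in the span. Clearing denominators shows that two objects killed by $\mathfrak q$ have the same class modulo the span if they become isomorphic after applying $\otimes_D\kappa$.

By Lemma 2.2, the finitely many simple modules of the finite-dimensional algebra $A\otimes_Z\bar\kappa$ have the form $eE_j(x)$, for $Z$-algebra maps $x:\mathcal O_j\to\bar\kappa$. Let $D'$ be generated over $D$ by the images of these maps. It is finite over $D$. Let $\kappa'$ be its fraction field. The modules $S_{j,x}=eE_j\otimes_{\mathcal O_j}\kappa'$ are absolutely simple, and they are all the simple modules of $A\otimes_Z\kappa'$.

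Filter $M\otimes_D\kappa'$ by the powers of the radical of $A\otimes_Z\kappa'$, and then by isotypic components. The subquotients have the form $S_{j,x}\otimes_{\kappa'}Q'$, with $Q'$ finitely generated over $\mathcal H\otimes_Z\kappa'$. In each $Q'$ choose a finitely generated $\mathcal H\otimes_ZD'$-submodule $Q$ that spans it. Then $Q\in\mathcal C_{\mathcal O_j}$ through $x$, and
$$(eE_j\otimes_{\mathcal O_j}Q)\otimes_D\kappa=S_{j,x}\otimes_{\kappa'}Q'.$$

Now $M\otimes_D\kappa'\cong M^{\oplus r}\otimes_D\kappa$, where $r=[\kappa':\kappa]$. Pulling the filtration back to $M^{\oplus r}$ shows that $r[M]$ lies in the span. This is a contradiction. ∎

### 2.3 The computation

**Proposition 2.4.** *The map $\mathrm{ch}:HH_n(\mathcal H(G_0))\to\mathcal B^n$ is an isomorphism. Moreover, there are projections $\mathcal F\to\mathcal B$ and $\mathcal F_{PW}\to\mathcal B_{PW}$ that commute with $d$.*

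*Proof.* In coordinates, (B2) reads
$$\omega_{L,\mu}|_{X_{L'}}=\sum_{\mu'}[\mu'|_{K_L}:\mu]\,\omega_{L',\mu'}.\tag{3}$$
So Lemma 2.1, formula (2), and the equivalence of conjugate families show that $\mathrm{ch}$ takes values in $\mathcal B^n$.

*Injectivity.* Fix $e$. By Lemma 2.3 there is a finite relation
$$[e\mathcal H]=\sum_a c_a\,[eE_{j_a}\otimes_{\mathcal O_{j_a}}Q_a],\qquad c_a\in\mathbb Q.\tag{4}$$
It follows from finitely many short exact sequences. Choose $e'\ge e$ so that all their terms, and all the $Q_a$, have finite resolutions by summands of finite sums of copies of $e'\mathcal H$. Multiplied on the right by $e'$, these modules become perfect over $A'=e'\mathcal He'$. Define
$$s:\mathcal F^n\to HH_n(A')\to HH_n(\mathcal H),\qquad s(\omega)=\sum_a c_a\,(Q_ae')_*\,\omega_{j_a}.$$
The bimodule $eA'$ induces the same map as the inclusion $A\subset A'$. By (4) and §2.1, $s\circ\mathrm{ch}$ is therefore the natural map $HH_n(A)\to HH_n(\mathcal H)$. Every class comes from some $A$, so $\mathrm{ch}$ is injective.

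*Surjectivity.* We compute $\rho=\mathrm{ch}\circ s$. Fix an index $l$. Let $F$ be an algebraic closure of $\operatorname{Frac}\mathcal O_l$, and let $\xi:\mathcal O_l\to F$ be the generic point. The spaces
$$\operatorname{Tor}_i^{\mathcal H}(Q_a,E_l(\xi))=\operatorname{Tor}_i^{A'}(Q_ae',e'E_l(\xi))$$
are finite-dimensional over $F$ and carry an action of $\mathcal O_{j_a}$. Their composition factors are points $x:\mathcal O_{j_a}\to F$. Let $m_{a,x}$ be the alternating sum over $i$ of the multiplicities of $x$. By §2.1,
$$(\rho\omega)_l=\sum_{a,x}c_a\,m_{a,x}\;x^*\omega_{j_a}\quad\text{in }\Omega^n_{F/\mathbb C}.\tag{5}$$
Applying $\sum_i(-1)^i\operatorname{Tor}^{\mathcal H}_i(-,E_l(\xi))$ to (4) gives
$$[eE_l(\xi)]=\sum_{a,x}c_a\,m_{a,x}\,[eE_{j_a}(x)]\tag{6}$$
in the rational Grothendieck group of finite-dimensional $A\otimes F$-modules.

Given $\omega\in\mathcal B^n$, take $e$ so large that $eE_j\neq0$ whenever $\omega_j\ne0$. Define a linear map $\lambda$ from that Grothendieck group to $\Omega^n_{F/\mathbb C}$ by setting, on simple modules,
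$$\lambda[eE_j(x)]=x^*\omega_j.$$
This is well defined by Lemma 2.2 and (B1). The same formula holds trivially when $eE_j=0$. By (2) and (3) with $L'=L_x$, it then holds for all $j$ and $x$. Apply $\lambda$ to (6) and compare with (5). This gives $(\rho\omega)_l=\omega_l$ for every $l$, so $\omega=\mathrm{ch}(s\omega)$.

*Projections.* Each $x$ in (5) agrees with $\xi$ on $Z$, so $x=w\xi$ for some $w\in W$. Hence $\rho$ is a finite matrix of linear combinations of pullbacks by maps $w:X_L\hookrightarrow X_{L'}$. It commutes with $d$, and the same formula defines an operator on $\mathcal F_{PW}$.

We have shown that $\rho\mathcal F\subset\mathcal B$, and that $\rho$ fixes every $\omega\in\mathcal B$ supported on $\{j:eE_j\ne0\}$. Both facts extend to Paley–Wiener forms by Taylor expansion at $0$. So if $\omega\in\mathcal B$ equals $d\eta$ with $\eta\in\mathcal F$, then $\omega=d(\rho\eta)$ for large $e$, and likewise in the Paley–Wiener case. An inclusion of complexes of vector spaces that is injective on cohomology splits. ∎

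## 3. Passing from $G_0$ to $G$

**Proposition 3.1.** *The map $\mathrm{ch}:HH_n(\mathcal H(G))\to\mathcal B^n$ is an isomorphism.*

*Proof.* Let $c$ be a cycle and $\omega=\mathrm{ch}(c)$. We first show that $\omega\in\mathcal B$. The character of $\operatorname{Ind}_P^G(\sigma\otimes e^\nu)$ is independent of $P$ and depends only on the conjugacy class of $(L,\sigma,\nu)$ [Kn]. So Lemma 2.1 gives (B1).

Let $L\subset L'$. The representation of $L'$ parabolically induced from a tempiric $\sigma$ is unitary, tempered, of finite length, and has real infinitesimal character. It is therefore a finite sum of tempiric representations. Its restriction to $K_{L'}$ is $\operatorname{Ind}_{K_L}^{K_{L'}}\sigma$. Induction in stages, Lemma 2.1 and Frobenius reciprocity give
$$\langle\omega_L|_{X_{L'}},\sigma\rangle=\langle\omega_{L'},\operatorname{Ind}_{K_L}^{K_{L'}}\sigma\rangle=\langle\omega_{L'}|_{K_L},\sigma\rangle.$$
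Since this holds for all $\sigma$, (B2) follows.

Now filter $\mathcal H(G)$ by order of differentiation transverse to $K$. By the Poincaré–Birkhoff–Witt theorem, $\operatorname{gr}\mathcal H(G)=\mathcal H(G_0)$. This filtration is the algebraic form of the Mackey deformation. Give Hochschild chains the tensor product filtration. Grade $\mathcal F$ by giving weight $1$ to linear coordinates and to their differentials. Then $\mathcal B$ is a graded subspace.

In the compact picture the action of $K$ does not depend on $\nu$, and for $Y\in\mathfrak p$,
$$(\pi_{L,\sigma,\nu}(Y)\varphi)(k)=(\pi_{L,\sigma,0}(Y)\varphi)(k)+\nu(\operatorname{Ad}(k^{-1})Y)\,\varphi(k).$$
The last term is the action of $Y$ in $\operatorname{Ind}_{K_L\ltimes\mathfrak p}^{G_0}(\sigma|_{K_L}\otimes e^\nu)$. Hence $\mathrm{ch}$ for $G$ is a filtered map on chains, and its associated graded map is $\mathrm{ch}$ for $G_0$.

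Choose any graded projection $\varpi:\mathcal F\to\mathcal B$. Then $\varpi\circ\mathrm{ch}$ is a filtered chain map to $(\mathcal B,0)$. Its associated graded map is a quasi-isomorphism by Proposition 2.4. The filtrations are exhaustive and bounded below, so $\varpi\circ\mathrm{ch}$ is a quasi-isomorphism. On cycles it equals $\mathrm{ch}$, by the first part of the proof. ∎

The proof gives a quasi-isomorphism at each step of the filtration. So every homogeneous Hochschild cycle of $\mathcal H(G_0)$ is the leading term of a cycle of $\mathcal H(G)$: all cycles extend along the Mackey deformation.

## 4. Test functions

### 4.1 Test functions as a flat extension

We treat both groups together.

* For $\Gamma=G_0$, let $U=\mathfrak a$ and $W_U=W$.
* For $\Gamma=G$, let $U=i\mathfrak t\oplus\mathfrak a$, where $\mathfrak t$ is a Cartan subalgebra of $\mathfrak z_{\mathfrak k}(\mathfrak a)$, and let $W_U$ be the complex Weyl group.

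Put $\mathcal O=\mathcal O(U^*_{\mathbb C})$ and $Z=\mathcal O^{W_U}$. For $G$, this is the centre of the enveloping algebra. In both cases $Z$ acts centrally on $\mathcal H(\Gamma)$, and it acts on $\pi_{j,\nu}$ by evaluation at a point $\lambda_j+\nu$. Through the coordinates $\omega_j$, this makes $\mathcal F$ a $Z$-module.

Let $PW$ be the Paley–Wiener space on $U^*_{\mathbb C}$, and let $\mathcal P=PW^{W_U}$. We need two facts.

* **(P1)** $\mathcal P$ is flat over $Z$. For every finite $Z$-module $Q$, Taylor expansion embeds $Q\otimes_Z\mathcal P$ in $\prod_IQ/IQ$, where $I$ runs over the ideals of finite codimension.
* **(P2)** If $Y\subset U^*_{\mathbb C}$ is a translate of the complexification of a real subspace, then $\mathcal O(Y)\otimes_Z\mathcal P=PW(Y)$.

The Ehrenpreis–Malgrange–Palamodov theorem [Ma1, Pa] states that $PW$ is flat over $\mathcal O$. It also states that a Paley–Wiener vector is the image of a Paley–Wiener vector under a polynomial matrix if it is in the image formally at every point. This gives (P1), because $\mathcal O$ is finite free over $Z$ and $\mathcal P$ is a $Z$-direct summand of $PW$.

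For (P2), note that the divided-difference operators preserve $PW$. Together with $\mathcal O$ they generate the matrix algebra $\operatorname{End}_Z(\mathcal O)$. Morita equivalence gives $PW=\mathcal O\otimes_Z\mathcal P$, a theorem of Raïs. Finally, restriction $PW\to PW(Y)$ is onto, and its kernel is generated by the affine equations of $Y$.

The coordinate forms of (B1) and (B2) relate representations with equal infinitesimal character, so they are $Z$-linear. By (P2) and flatness,
$$\mathcal B\otimes_Z\mathcal P=\mathcal B_{PW}.\tag{7}$$

**Lemma 4.1.** *There is an isomorphism $\mathcal H(\Gamma)\otimes_Z\mathcal P\cong\mathcal D(\Gamma)$ under which $a\otimes p$ acts in $\pi_{j,\nu}$ by $p(\lambda_j+\nu)\pi_{j,\nu}(a)$.*

*Proof.* Put $A=e\mathcal H(\Gamma)e$. Let $\tilde A$ be the sum, over the families $\pi_j$ with $L$ minimal, of the algebras of polynomial maps from $\mathfrak a^*_{\mathbb C}$ to endomorphisms of the range of $\pi_j(e)$. It is a finite $Z$-module. The Fourier transform embeds $A$ in $\tilde A$. By (P2) it embeds $e\mathcal D(\Gamma)e$ in $\tilde A\otimes_Z\mathcal P$.

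Let $\ell$ be a linear functional on some $\tilde A/I\tilde A$, that is, a finite combination of derivatives of matrix entries at finitely many points. The function $g\mapsto\ell(\pi(e)\pi(g)\pi(e))$ is real analytic on $\Gamma$. The functional $\ell$ kills $A$ exactly when this function vanishes to infinite order along $K$, hence exactly when it is zero.

Apply (P1) to $\tilde A/A$. It follows that $A\otimes_Z\mathcal P$ consists of the elements of $\tilde A\otimes_Z\mathcal P$ killed by every such $\ell$ that kills all $\pi(e)\pi(g)\pi(e)$. In particular it contains $e\mathcal D(\Gamma)e$. For $\Gamma=G$ these are the Arthur–Campoli relations, and equality is Arthur's Paley–Wiener theorem [Ar], in the form given in [BS].

For $\Gamma=G_0$, extend $p\in\mathcal P$ to an invariant entire function $\tilde p$ on $X$, through the map $X\to\mathfrak a^*_{\mathbb C}/W$. If $\xi\in X$ and $\nu\in\mathfrak a^*_{\mathbb C}$ have the same image, they have the same eigenvalues as matrices. Since $\operatorname{Re}\xi$ is the Hermitian part of $\xi$, we get $\|\operatorname{Re}\nu\|\le\|\operatorname{Re}\xi\|$ in operator norm. So $|\tilde p(\xi)|\le C\exp(r\|\operatorname{Re}\xi\|)$. Also, $\tilde p$ decreases rapidly on $i\mathfrak p^*=K\cdot i\mathfrak a^*$. It is thus the transform of a function in $C_c^\infty(\mathfrak p)^K$, which proves equality for $G_0$.

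The formula for the action now holds for minimal $L$. For other $L$ it is clear when $\Gamma=G_0$. When $\Gamma=G$, each $\pi_{j,\nu}$ embeds in a minimal principal series, by Casselman's subrepresentation theorem and induction in stages. ∎

### 4.2 A lemma on face maps

Let $C$ be a semi-simplicial vector space, with faces $d_i$, boundary $b=\sum(-1)^id_i$, and $C_{-1}=0$. Write $[q]=\{0,\dots,q\}$ and $C_m^S=C_m\cap\bigcap_{i\in S}\ker d_i$. Consider the condition

* **(K)** $d_r:C_m^S\to C_{m-1}^S$ is onto whenever $r\le m$, $S\subset[r-1]$ and $S\cup\{r\}\ne[m]$.

Simplicial vector spaces satisfy (K), by the Kan extension property. So do the Hochschild chains of an increasing union of unital algebras.

**Lemma 4.2.** *If (K) holds, then $H_n(C,b)=C_n^{[n]}/d_{n+1}C_{n+1}^{[n]}$, and the complex $(C,\sum_{i>0}(-1)^id_i)$ is acyclic.*

*Proof.* For $q\ge-1$ and $S\subset[q]$, let $C(S,q)$ be the complex $(C_m^S)_{m\ge q}$ with differential $\sum_{i>q}(-1)^id_i$. It contains the subcomplex $C(S\cup\{q+1\},q+1)$. By (K) and the face identities, $d_{q+1}$ identifies the quotient with the direct sum of two complexes:

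* the inclusion $d_{q+1}C^S_{q+1}\to C^S_q$, in degrees $q+1$ and $q$;
* the complex $C(S,q+1)$, shifted up by one.

If $S\ne[q]$, the first is acyclic by (K). Induction on $m-q$ then shows that $H_mC(S,q)=0$ for all proper subsets $S\subset[q]$. The case $C(\emptyset,0)$ is the second assertion.

If $S=[q]$, it follows that the quotient has homology only in degree $q$. So $C([q+1],q+1)\to C([q],q)$ induces isomorphisms on homology in degrees greater than $q$. Starting from $C(\emptyset,-1)=(C,b)$, we obtain $H_n(C,b)=H_nC([n],n)$. ∎

### 4.3 Proof of Theorem A

Put $C_n=\mathcal H(\Gamma)^{\otimes(n+1)}$ and $\hat C_n=\mathcal D(\Gamma^{n+1})$. Let $Z_n$ and $\mathcal P_n$ be the rings $Z$ and $\mathcal P$ of the group $\Gamma^{n+1}$. Lemma 4.1 for this group gives
$$\hat C_n=C_n\otimes_{Z_n}\mathcal P_n.$$

Each face map $d_i:Z_n\to Z_{n-1}$ is restriction to a partial diagonal. Applying (P2) to that diagonal and taking $W_U^n$-invariants gives $Z_{n-1}\otimes_{Z_n}\mathcal P_n=\mathcal P_{n-1}$. Likewise $Z\otimes_{Z_n}\mathcal P_n=\mathcal P$.

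The face $d_i:C_n\to C_{n-1}$ is $Z_n$-linear when $Z_n$ acts on the target through $d_i$. The Fourier transform turns convolution into multiplication, so the corresponding face of $\hat C$ is obtained by applying the exact functor $\otimes_{Z_n}\mathcal P_n$. Therefore $\hat C_n^S=C_n^S\otimes_{Z_n}\mathcal P_n$, and $\hat C$ satisfies (K). Lemma 4.2 gives
$$HH_n(\mathcal D(\Gamma))=\big(C_n^{[n]}/d_{n+1}C_{n+1}^{[n]}\big)\otimes_{Z_n}\mathcal P_n.\tag{8}$$

For a chain $c=\sum a_0\otimes\dots\otimes a_n$ and an index $j$, put
$$T_c(\nu_0,\dots,\nu_n)=\sum\operatorname{tr}\big(\pi_{j,\nu_0}(a_0)\cdots\pi_{j,\nu_n}(a_n)\big).$$
Then $n!\,\mathrm{ch}(c)_j$ is the pullback of $d_{\nu_1}\cdots d_{\nu_n}T_c$ to the diagonal.

If $c\in C_n^{[n]}$, then $T_c$ vanishes on each of the $n$ subspaces $\nu_i=\nu_{i+1}$, $0\le i<n$. It therefore vanishes to order $n$ on the diagonal. Consequently, for $p$ in $Z_n$ or $\mathcal P_n$,
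$$\mathrm{ch}(p\cdot c)=p|_{\mathrm{diag}}\cdot\mathrm{ch}(c).$$
By Propositions 2.4 and 3.1, the first factor in (8) is thus $\mathcal B^n$, with $Z_n$ acting through $Z$. The same formula and (7) show that $\mathrm{ch}$ maps (8) isomorphically onto $\mathcal B^n\otimes_Z\mathcal P=\mathcal B^n_{PW}$. This proves the statements on Hochschild homology.

After a cyclic rotation of the factors, the second complex in Lemma 4.2 is the bar complex. So all four algebras are H-unital. Their Hochschild complexes are therefore quasi-isomorphic to the reduced normalized complexes of their unitalizations. Formula (1) extends to these complexes, and satisfies $\mathrm{ch}\circ b=0$ and $\mathrm{ch}\circ B=d\circ\mathrm{ch}$, where $B$ is Connes' operator. Composing with the projections of Proposition 2.4 gives the required quasi-isomorphisms of mixed complexes. ∎

## 5. Higher orbital integrals

Let $P=LN=M_LA_LN$, with modular character $\delta_P$. Define $H:G\to\mathfrak a_L$ by $g\in KM_L\exp(H(g))N$. For $f\in\mathcal D(G^{n+1})$, define $f^P\in C_c^\infty(L)\otimes\bigwedge^n\mathfrak a_L$ by
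$$f^P(l)=\delta_P(l)^{1/2}\int_{K\times N\times G^n}f\big(kluk^{-1}(g_1\cdots g_n)^{-1},g_1,\dots,g_n\big)\,H_1\wedge\dots\wedge H_n\;dk\,du\,dg,$$
where $H_i=H(g_i\cdots g_nk)$.

For regular semisimple $\gamma\in L$, the *higher orbital integral* $\Phi_{P,\gamma}(f)$ is the orbital integral of $f^P$ over the conjugacy class of $\gamma$ in $L$. For $n=\dim\mathfrak a_L$ and $\gamma\in M_L$, this is the cocycle of [ST1, RST].

*Proof of Corollary B.* Let $\pi=\pi_{L,\sigma}$. In the compact picture $d\pi(g)=\pi(g)\circ H(g\,\cdot)$, where the last factor is a multiplication operator with values in $\mathfrak a_L$. Put $H_{n+1}=0$. The cocycle identity for $H$ gives
$$\pi(g_0)\,d\pi(g_1)\wedge\dots\wedge d\pi(g_n)=\pi(g_0\cdots g_n)\circ\bigwedge_{i=1}^n(H_i-H_{i+1}),$$
and the last wedge product equals $H_1\wedge\dots\wedge H_n$.

Integrate against $f$. Compute the trace by integrating the kernel over the diagonal, as in the usual formula for induced characters [Kn]. With compatible Haar measures, the result is
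$$\mathrm{ch}(f)_{L,\sigma}(\nu)=\frac1{n!}\operatorname{tr}\,(\sigma\otimes e^\nu)(f^P).$$
If all $\Phi_{P,\gamma}(f)$ vanish, then the right side vanishes, by Harish-Chandra's regularity theorem and the Weyl integration formula. If $f$ is a cycle, Theorem A shows that it is a boundary. ∎

## 6. Brylinski's conjecture

### 6.1 The statement

Let $V$ be a real representation of a compact Lie group $K$. A *relative $n$-form* is a family $(\alpha_k)_{k\in K}$ of $n$-forms on the fixed spaces $V^k$, obtained by restricting a smooth family of $n$-forms on $V$. It is *basic* if it is $K$-equivariant and each $\alpha_k$ is horizontal for the centralizer of $k$ [Br, PPT1, PPT2].

Let $\mathcal K^\infty_n$ be the space of smooth equivariant families of $n$-forms on $V$, parametrized by $k\in K$. Let $\iota$ be contraction at $(k,v)$ with the vector $kv-v$. The equivariant Koszul resolution of the diagonal of $V$ gives the standard identification [BG, PPT1]
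$$HH_n(C^\infty(V)\rtimes K)=H_n(\mathcal K^\infty,\iota).$$

Brylinski's map restricts a cycle $\alpha$ to the spaces $V^k$. The result is basic: differentiate the equation $\iota\alpha=0$ along $k\exp(tY)$, for $Y\in\mathfrak k^k$ and $v\in V^k$. The conjecture asserts that this map is an isomorphism onto the basic relative forms.

### 6.2 Proof of Theorem C(1)

Take $V=i\mathfrak p^*\cong\mathfrak p$. Let $\mathcal K\subset\mathcal K^\infty$ be the subcomplex of families that are polynomial in $(k,v)$. It computes $HH_*(\mathcal H(G_0))$ in the same way. Let $\mathrm{res}$ denote restriction to all the sets $K_L\times i\mathfrak a_L^*$. Clearly $\mathrm{res}(\mathcal K_n)\subset\mathcal B^n$.

On Hochschild chains, Brylinski's map sends $f_0k_0\otimes\dots\otimes f_nk_n$ to the $K$-average of
$$\tfrac1{n!}\,f_0\,d(k_0f_1)\wedge\dots\wedge d(k_0\cdots k_{n-1}f_n)\big|_{V^k},$$
placed at $k=k_0\cdots k_n$. In $\pi_{L,\mu,\nu}$, a function $f$ acts by multiplication by $u\mapsto f(u\nu)$, $u\in K$. Frobenius' character formula therefore identifies $\mathrm{ch}$ with $\mathrm{res}$ on homology. Proposition 2.4 now says that
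$$\mathcal K_{n+1}\xrightarrow{\ \iota\ }\mathcal K_n\xrightarrow{(\iota,\mathrm{res})}\mathcal K_{n-1}\oplus\mathcal F^n\tag{9}$$
is exact, and that every element of $\mathcal K_n$ has the same image under $\mathrm{res}$ as some cycle.

*Surjectivity.* We first show that $\mathrm{res}$ determines a basic relative form. Fix $k$. Choose $v\in\mathfrak p^k$ whose centralizer has minimal dimension among points of $\mathfrak p^k$; such points are dense. After conjugating, $v\in\mathfrak a$ and $k\in K_L$, where $L=Z_G(v)$. We have
$$\mathfrak p=[\mathfrak k,v]\oplus(\mathfrak p\cap\mathfrak l).$$
If $w\in(\mathfrak p\cap\mathfrak l)^k$ is small, the centralizer of $v+w$ in $\mathfrak g$ lies in $\mathfrak l$. By minimality it equals $\mathfrak l$, so $w\in\mathfrak a_L$. Hence $\mathfrak p^k=[\mathfrak k^k,v]\oplus\mathfrak a_L$. A horizontal form at $v$ is therefore determined by its restriction to $\mathfrak a_L$.

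Now represent a basic relative form by some $\alpha\in\mathcal K_n^\infty$, which is possible by averaging. By the Schwarz–Malgrange theorem [Po], smooth equivariant maps are generated by polynomial ones over the smooth invariants. So $\alpha=\sum\phi_i\alpha_i$, with $\phi_i\in C^\infty(K\times V)^K$ and $\alpha_i\in\mathcal K_n$. Choose polynomial cycles $\beta_i$ with $\mathrm{res}\,\beta_i=\mathrm{res}\,\alpha_i$. The cycle $\sum\phi_i\beta_i$ maps to the given relative form.

*Injectivity.* Let $\alpha\in\mathcal K_n^\infty$ satisfy $\iota\alpha=0$ and $\mathrm{res}\,\alpha=0$. Fix a $K$-orbit $O\subset K\times V$. Let $\Lambda$ be the ring of invariant polynomials on $K\times V$, and let $\mathfrak m\subset\Lambda$ be the ideal of $O$. All terms of (9) are finite $\Lambda$-modules, since $R(K_L)$ is finite over $R(K)$ [Se].

We claim that their $\mathfrak m$-adic topology is the one given by order of vanishing along $O$. Let $I$ be the ideal of all polynomials that vanish on $O$. It defines a closed, hence smooth, complex orbit. Let $\mathcal E$ be the module of all polynomial families of forms. The equivariant ones that vanish to order $r$ along $O$ form $(I^r\mathcal E)^K$. By Hilbert's finiteness theorem, $\bigoplus_r(I^r\mathcal E)^K$ is a finite module over the finitely generated algebra $\bigoplus_r(I^r)^K$. The generators of positive degree of this algebra lie in $\mathfrak m$. This proves the claim for $\mathcal K$.

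The same argument for $K_L$ proves it for $\mathcal F^n$, provided that every maximal ideal of $R(K_L)\otimes\mathcal O(X_L)$ over $\mathfrak m$ comes from a point of $O$. Such an ideal is evaluation at a pair $(k,\nu)$, with $k\in(K_L)_{\mathbb C}$ semisimple. The eigenvalues of $k$ have modulus one, so $k$ is conjugate into $K_L$. The eigenvalues of $\nu$ are imaginary, so $\nu\in i\mathfrak a_L^*$. Invariant polynomials separate $K$-orbits, so this real point lies in $O$. The claim follows.

Equivariant $r$-jets along $O$ form a finite-dimensional space. By polynomial approximation and averaging, there are $\alpha_r\in\mathcal K_n$ that agree with $\alpha$ to order $r$ along $O$. Then $(\iota\alpha_r,\mathrm{res}\,\alpha_r)\to0$ in the $\mathfrak m$-adic topology. By (9) and the Artin–Rees lemma, there are $\eta_r\in\mathcal K_{n+1}$ with $\alpha_r-\iota\eta_r\to0$.

Thus the equation $\iota\eta=\alpha$ is solvable to every order at every point of $K\times V$. By Krull's intersection theorem it is formally solvable at every point. Malgrange's theorem [Ma2, Ch. VI] says that a linear system with real analytic coefficients and smooth right side has a smooth solution if it has formal solutions everywhere. Averaging such a solution over $K$ shows that $\alpha$ is a boundary. ∎

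### 6.3 Proof of Theorem C(2)

The example is suggested by the failure of Bott vanishing on the Grassmannian $\mathrm{Gr}(2,4)$. The verification is direct.

Let $K=SU(2)\subset\mathbb H\subset M_2(\mathbb C)$ act on $V=\mathbb H^2$ by left multiplication. Then $V\otimes\mathbb C$ is the space of $2\times4$ complex matrices. Denote their rows by $z_1,z_2$, and define $2$-forms
$$\psi_{ij}=\sum_{a,b,c,d}\epsilon_{abcd}\,z_{1a}z_{2b}\,dz_{ic}\wedge dz_{jd}\qquad(i,j\in\{1,2\}).$$
The matrix $\psi=(\psi_{ij})$ is nonzero and symmetric, and $h^*\psi=h\psi h^{T}$ for $h\in K$. It is killed by contraction with every vector field $v\mapsto qv$, $q\in\mathbb H$, because the contraction produces determinants with linearly dependent rows.

Let $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. Then $\psi J$ is traceless and $h^*(\psi J)=h(\psi J)h^{-1}$. Hence
$$\beta(k)=\operatorname{tr}(k\,\psi J)$$
is a cycle in $\mathcal K_2^\infty$. We have $\beta(1)=0$, and $V^k=0$ for $k\ne1$. So Brylinski's map kills $\beta$. Indeed, all coefficients of $\beta$ vanish on $\{(k,v):kv=v\}$.

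*The cycle $\beta$ is not a boundary.* Suppose that $\beta=\iota\eta$ with $\eta\in\mathcal K_3^\infty$. The coefficients of $\beta$ are quadratic in $v$. Taking the linear Taylor term at $v=0$, we may assume that the coefficients of $\eta$ are linear in $v$.

The group $SU(4)$ acts on complex polynomial forms through the columns. This action commutes with $K$ and with $\iota$, and it fixes $\beta$. By averaging, we may assume that $\eta$ is $SU(4)$-invariant. By the Cauchy formula, as representations of $SU(2)$,
$$\Big((\mathbb C^2\otimes\mathbb C^4)\otimes{\textstyle\bigwedge^3}(\mathbb C^2\otimes\mathbb C^4)\Big)^{SU(4)}\cong\mathbb C^2\otimes\operatorname{Sym}^3\mathbb C^2.$$
This representation has no nonzero invariant vector. Since $\eta(1)$ is $K$-invariant, $\eta(1)=0$.

It follows that $\iota\eta$ vanishes to second order at $k=1$. But the derivative of $\beta$ there is $Y\mapsto\operatorname{tr}(Y\psi J)$. This is nonzero on $\mathfrak{su}(2)$, because $\psi J$ is nonzero and traceless. The contradiction proves that $[\beta]\ne0$.

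*There is no module isomorphism.* Put $\theta=dv_1\,\bar v_1+dv_2\,\bar v_2$, an equivariant $\mathbb H$-valued $1$-form. Then $\iota\theta=|v|^2(k-1)$, so
$$\iota\operatorname{tr}(\theta\wedge\psi J)=|v|^2\beta.$$
Thus $|v|^2$ kills a nonzero element of $HH_2$. A relative $2$-form here is just a $2$-form on $V$ placed at $k=1$, and multiplication by $|v|^2$ is injective on these. So the two modules are not isomorphic. ∎
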